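\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\def\P{{\mathbf P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}

\begin{document}

\title[A short proof of Couvreur's theorem]{A short proof of Couvreur's theorem on the dual minimum distance of algebraic--geometric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Couvreur determined the dual minimum distance of the code of forms of degree $m$ on a complete intersection, whenever this distance is at most $3m$. His theorem amounts to classifying the minimal sets of at most $3m$ points imposing dependent conditions in degree $m$. We give a short proof, valid over every field and in every dimension. It consists of an orthogonality relation, a count of monomials and B\'ezout's inequality in the plane.
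\end{abstract}

\maketitle

\noindent \textbf{AMS Classification:} 94B27, 14C20, 13D40.

\noindent \textbf{Keywords:} Algebraic--geometric codes, dual distance, Hilbert functions, Cayley--Bacharach property.

\section*{Introduction}

A word in the dual of an evaluation code is a linear relation between evaluation maps. To find the dual minimum distance of a code defined by forms of degree $m$, one must therefore know the small sets of points which carry such a relation. Couvreur \cite{Cou} calls these sets \textit{$m$--linked}. He proved that, in any projective space, a minimal one with at most $3m$ points consists of $m+2$ points of a line, of $2m+2$ points of a plane conic, or of the $3m$ points cut out on a plane cubic by a curve of degree $m$. His proof \cite[\S\S 5--9]{Cou} uses the Cayley--Bacharach theorem and several inductions on $m$, with many cases according to the number of points on a line, on a conic and on a cubic.

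Other approaches exist. In the plane, sets of at most $2m+2$ points are treated in \cite[Proposition 1]{EGH}, and the whole classification follows from a theorem of Ellia and Peskine based on the numerical character \cite[Corollaire 2]{EP}; see \cite{BR} for this deduction. Extensions to larger sets and to some non--reduced schemes are given in \cite{Bal} and \cite[Proposition 6.1]{BB}. More recently, Li and Liu \cite{LL} showed in characteristic zero that a minimally $m$--linked set spanning $\P^a$ has at least $am+2$ points, and Dao and Suresh-Babu \cite{DS} obtained more general bounds in any characteristic. Both works rely on the Kneser theorem for products of codes of Mirandola and Z\'emor \cite{MZ}. The shortest route to Couvreur's theorem that we can assemble from the literature is thus to reduce to the plane by this Kneser theorem, and then to apply the theorem of Ellia and Peskine.

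The present proof needs neither of these two theorems, nor that of Cayley--Bacharach, and involves no induction on $m$. A minimally $m$--linked set has $2+\delta_1+\cdots+\delta_m$ points, where the $\delta_i$'s are the increments of its Hilbert function. If it has at most $3m$ points, two elementary inequalities leave only the sequences
$$
(1,\ldots,1),\qquad (2,\ldots,2),\qquad (2,3,\ldots,3,2).
$$
These give the numbers $m+2$, $2m+2$ and $3m$, and their first terms give the line, the conic and the cubic. Coplanarity needs no separate argument, since $\delta_1$ is the dimension of the span of the set.

The two inequalities are classical. One is due to Geramita, Kreuzer and Robbiano \cite[Corollary 3.7]{GKR}, and the bilinear form by which we prove it also appears in \cite{LL}. The other is a very special case of Macaulay's growth theorem \cite{Mac}. Using them together is a familiar technique in the study of Waring decompositions, see for instance \cite{ACV}. Our contribution is to observe that their simplest cases, each proved below in a few lines, are enough for the whole of Couvreur's theorem.

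\subsection*{Contents}
Section \ref{seclink} introduces linked sets and their Hilbert functions. Section \ref{secdual} states the main theorem (Theorem \ref{main}) and reduces it to a geometric version (Theorem \ref{geomain}). The tools are proved in Section \ref{sectools}. Sections \ref{secfirst} and \ref{secthird} contain the classification.

\section{Linked sets of points}\label{seclink}

Let $k$ be any field and $r\geq 2$. We write $\Ff_{i,r}$ for the space of forms of degree $i$ in $x_0,\ldots,x_r$ over $k$. Let $S$ be a finite nonempty set of rational points of $\P^r$. We fix a coordinate vector for each point, so that every form defines a function on $S$.

\begin{defn}[{\cite[\S 2]{Cou}}]
The set $S$ is \textit{$m$--linked} if there are scalars $\lambda_P$, not all zero, such that
\begin{equation}\label{rel}
\sum_{P\in S}\lambda_P f(P)=0\qquad\textrm{for all } f\in\Ff_{m,r}.
\end{equation}
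It is \textit{minimally $m$--linked} if, in addition, none of its proper subsets is $m$--linked.
\end{defn}

\begin{nota}
Let $V_i\subseteq k^S$ be the space of functions defined by the forms of degree $i$. Set
$$
h_i:=\dim V_i\quad (i\geq 0),\qquad \delta_i:=h_i-h_{i-1}\quad (i\geq 1).
$$
\end{nota}

Thus $h_0=1$, the linear span of $S$ has projective dimension $\delta_1$, and $S$ is $m$--linked exactly when $h_m<|S|$. Each $h_i$ is the rank of an evaluation matrix. It does not change if we extend the field, change coordinates, rescale the coordinate vectors, or replace $\P^r$ by a linear subspace containing $S$.

By a \textit{plane curve} we mean the curve defined by a nonzero form on some plane of $\P^r$. It need not be irreducible or reduced.

\begin{defn}
Let $m\geq 2$. We say that $S$ is of
\begin{itemize}
\item \textit{type I} if it consists of $m+2$ collinear points;
\item \textit{type II} if it consists of $2m+2$ points of a plane conic;
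\item \textit{type III} if $m\geq 3$ and $S$ consists of $3m$ points forming the intersection of two coplanar curves, of degrees $3$ and $m$, without common component.
\end{itemize}
\end{defn}

\section{Duals of algebraic--geometric codes}\label{secdual}

\subsection{Context and notations}\label{context}
Let $X\subseteq\P^r$ be a smooth geometrically connected complete intersection over $\F_q$, and let $G_m$ be a divisor on $X$ with $\Oo_X(G_m)\cong\Oo_X(m)$. Take a set $Z=\{P_1,\ldots,P_n\}$ of rational points of $X$ outside the support of $G_m$, and put $\Delta:=P_1+\cdots+P_n$. The functional code is
$$
C_L(\Delta,G_m):=\{(f(P_1),\ldots,f(P_n))\ |\ f\in L(G_m)\}.
$$
We denote by $d$ the minimum distance of $C_L(\Delta,G_m)^{\bot}$, with $d=\infty$ if this code is zero.

\subsection{Codewords and linked sets}\label{words}
Since $X$ is a complete intersection, the restriction $\Ff_{m,r}\to H^0(X,\Oo_X(m))$ is onto (see \cite[Exercise III.5.5(a)]{H}; the case where $X$ is a point is trivial). Hence, after multiplying its coordinates by nonzero constants, $C_L(\Delta,G_m)$ becomes the space $V_m$ attached to $Z$, and the words of its dual become the relations (\ref{rel}) on $Z$. Consequently, \textit{$d$ is the least cardinality of an $m$--linked subset of $Z$, and the supports of the dual words of weight $d$ are the $m$--linked subsets of $Z$ with $d$ points.}

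\subsection{The main theorem}

\begin{thm}[{Couvreur \cite[Theorem 3.5]{Cou}}]\label{main}
With the notation of Section \ref{context}, assume $m\geq 2$. Then
\begin{enumerate}[(i)]
\item $d=m+2$ if and only if $Z$ has a subset of type I;
\item $d=2m+2$ if and only if $Z$ has a subset of type II and none of type I;
\item for $m\geq 3$, $d=3m$ if and only if $Z$ has a subset of type III and none of type I or II;
\item $d\geq 3m+1$ if and only if $Z$ has no subset of type I, II or III.
\end{enumerate}
In the first three cases, the supports of the minimum weight words are exactly the subsets of $Z$ of type I, II and III respectively.
\end{thm}

For $m=2$ we have $3m=2m+2$ and item (iii) disappears, as in \cite[Remark 3.6]{Cou}.

\begin{thm}[Geometric version]\label{geomain}
Let $k$ be any field and $m\geq 2$. In $\P^r(k)$,
\begin{enumerate}[(a)]
\item every set of type I, II or III is $m$--linked;
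\item every minimally $m$--linked set of at most $3m$ points is of type I, II or III.
\end{enumerate}
\end{thm}

\begin{proof}[Proof that Theorem \ref{geomain} implies Theorem \ref{main}]
We use the description of $d$ in Section \ref{words}. By (a), a subset of $Z$ of one of the types is $m$--linked, so it has at least $d$ points and its existence forces $d\leq 3m$. Conversely, if $d\leq 3m$, every $m$--linked subset with $d$ points is minimally $m$--linked, hence of one of the types by (b). So $d\leq 3m$ exactly when some type occurs in $Z$, and $d$ is then the cardinality of the smallest type which occurs. As the cardinalities of the successive types are strictly increasing, all the assertions follow.
\end{proof}

\begin{rem}
The same deduction applies to any finite $Z\subseteq\P^r(k)$, with $d$ the least cardinality of an $m$--linked subset, and gives \cite[Theorem 3.8]{Cou}. Moreover, it does not matter whether the curves in types II and III are taken over $k$ or over its algebraic closure: part (b) provides them over $k$, while part (a) may be applied over any extension.
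\end{rem}

\begin{exmp}
Let $q\geq 3$, let $X=\P^2$, let $G_m$ be $m$ times the line at infinity and let $Z=\F_q^2$. A line contains at most $q$ points of $Z$ and a conic at most $2q$. Grids of sizes $1\times(m+2)$, $2\times (m+1)$ and $3\times m$ are of type I, II and III. We recover the known values for duals of Reed--Muller codes: $d=m+2$ if $2\leq m\leq q-2$, $d=2q$ if $m=q-1$, and $d=3q$ if $m=q$.
\end{exmp}

\subsection{The proof of Theorem \ref{geomain}}
Part (a) is Lemma \ref{linked}. Part (b) is the conjunction of Propositions \ref{lineconic} and \ref{cubic}. The only result which we quote is B\'ezout's inequality \cite[\S 5.3]{Ful}: \textit{two coprime ternary forms of degrees $a$ and $b$ have at most $ab$ common zeros in the projective plane over an algebraic closure of $k$.}

\section{Key tools}\label{sectools}

\subsection*{Context} From now on the field $k$ is arbitrary and $S$ is a finite nonempty subset of $\P^r(k)$.

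\begin{lem}\label{linked}
Sets of type I, II or III are $m$--linked.
\end{lem}

\begin{proof}
We may work in a plane. For $a\leq m$, the multiples of a nonzero form of degree $a$ have codimension $\binom{m+2}{2}-\binom{m-a+2}{2}$ in $\Ff_{m,2}$. This equals
\begin{equation}\label{codim}
m+1,\quad 2m+1,\quad 3m\qquad\textrm{for } a=1,\ 2,\ 3\ \textrm{respectively}.
\end{equation}
Hence $h_m\leq m+1$ for type I and $h_m\leq 2m+1$ for type II. For type III, the equation of the curve of degree $m$ vanishes on $S$ and is not a multiple of the cubic, so $h_m\leq 3m-1$. In each case $h_m<|S|$.
\end{proof}

The next lemma (see \cite[Corollary 3.7]{GKR}) compares the two ends of the sequence $\delta_1,\ldots,\delta_m$.

\begin{lem}\label{duality}
Let $m\geq 1$ and let $S$ be minimally $m$--linked. Then
$$
|S|=2+\delta_1+\cdots+\delta_m\qquad\textrm{and}\qquad \delta_m\geq\delta_1\geq 1.
$$
If $m\geq 2$, then also $\delta_{m-1}+\delta_m\geq\delta_1+\delta_2$.
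\end{lem}

\begin{proof}
A single point is not $m$--linked, so $\delta_1\geq 1$. By minimality, $h_m=|S|-1$, which is the formula for $|S|$. By minimality again, no coefficient of the relation (\ref{rel}) is zero. The bilinear form $(u,v)\mapsto\sum_P\lambda_Pu(P)v(P)$ on $k^S$ is therefore nondegenerate, and (\ref{rel}) shows that $V_i$ is orthogonal to $V_{m-i}$ for $0\leq i\leq m$. Thus $h_i+h_{m-i}\leq |S|=h_m+h_0$, that is,
$$
h_i-h_0\leq h_m-h_{m-i}.
$$
Take $i=1$ and $i=2$.
\end{proof}

The last lemma, a special case of Macaulay's theorem \cite{Mac}, says that a small increment is never followed by a larger one. We prove it by the usual passage to monomials.

\begin{lem}\label{growth}
If $i\geq 1$ and $\delta_i\leq\min(i,2)$, then $\delta_j\leq\delta_i$ for all $j\geq i$.
\end{lem}

\begin{proof}
It is enough to show that $\delta_{i+1}\leq\delta_i$, since the hypothesis then holds for $i+1$. After extending $k$, some hyperplane misses $S$, so we may assume $x_0=1$ on $S$. Then $V_i$ is spanned by the monomials of degree at most $i$ in $x_1,\ldots,x_r$.

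Order the monomials in $x_1,\ldots,x_r$ by degree and then lexicographically. Call one \textit{standard} if, as a function on $S$, it is not a linear combination of smaller ones. The standard monomials of degree at most $i$ form a basis of $V_i$, so the set $B_i$ of those of degree $i$ has $\delta_i$ elements. The order is compatible with multiplication, so every multiple of a non--standard monomial is non--standard. An element of $B_{i+1}$ is therefore either the power $x^{i+1}$ of a variable with $x^i\in B_i$, or, if it involves at least two variables, the least common multiple of two distinct elements of $B_i$.

This proves the claim when $\delta_i\leq 1$. When $\delta_i=2$, it shows that $\delta_{i+1}>2$ requires $B_i=\{x^i,y^i\}$ for two variables $x,y$, and $x^iy^i\in B_{i+1}$. Then $2i=i+1$, contrary to $i\geq\delta_i=2$.
\end{proof}

\section{First and second minimal configurations}\label{secfirst}

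\begin{lem}\label{lower}
Let $m\geq 1$ and let $S$ be minimally $m$--linked. Then $|S|\geq m+2$. If $S$ is not collinear, then $\delta_1,\ldots,\delta_m\geq 2$ and $|S|\geq 2m+2$.

In particular, any $m$--linked set of at most $2m+1$ points contains $m+2$ collinear points.
\end{lem}

\begin{proof}
Let $1\leq i\leq m$. If $\delta_i\leq 1$, Lemmas \ref{growth} and \ref{duality} give $\delta_i\geq\delta_m\geq\delta_1\geq 1$, so that $\delta_i=\delta_1=1$ and $S$ is collinear. Both bounds now follow from $|S|=2+\delta_1+\cdots+\delta_m$. For the last assertion, apply them to a minimally $m$--linked subset.
\end{proof}

\begin{prop}\label{lineconic}
Let $m\geq 2$. A minimally $m$--linked set $S$ contained in a line or in a plane conic is of type I or II.
\end{prop}

\begin{proof}
By Lemma \ref{lower}, $S$ has a subset of type I if it is collinear, and a subset of type II otherwise. This subset is $m$--linked by Lemma \ref{linked}, so it equals $S$.
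\end{proof}

\section{Third minimal configuration and end of the proof}\label{secthird}

\begin{prop}\label{cubic}
Let $m\geq 2$. A minimally $m$--linked set $S$ of at most $3m$ points, contained in no line and in no plane conic, is of type III.
\end{prop}

\begin{proof}
\textbf{Step 1. The Hilbert function.}
By Lemma \ref{lower}, $\delta_1,\ldots,\delta_m\geq 2$. If $\delta_1=\delta_2=2$, then $S$ spans a plane and $h_2=5<\dim\Ff_{2,2}$, so $S$ lies on a conic, which is excluded. Hence $\delta_1+\delta_2\geq 5$. Lemma \ref{duality} now gives $|S|\geq 7$, so that $m\geq 3$, and also
$$
\delta_{m-1}+\delta_m\geq 5.
$$
If $\delta_i\leq 2$ for some $2\leq i\leq m-1$, Lemma \ref{growth} would give $\delta_{m-1}+\delta_m\leq 4$. Thus $\delta_2,\ldots,\delta_{m-1}\geq 3$, and
$$
3m\ \geq\ |S|\ =\ 2+\delta_1+(\delta_2+\cdots+\delta_{m-1})+\delta_m\ \geq\ 2+2+3(m-2)+2\ =\ 3m.
$$
Therefore $|S|=3m$ and $(\delta_1,\ldots,\delta_m)=(2,3,\ldots,3,2)$.

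\medbreak

\noindent\textbf{Step 2. The two curves.}
Since $\delta_1=2$, the set $S$ spans a plane, in which we now work. As $h_3\leq 1+2+3+3<10=\dim\Ff_{3,2}$, a nonzero cubic form $F$ vanishes on $S$. In $\Ff_{m,2}$, the forms vanishing on $S$ have codimension $h_m=3m-1$, whereas the multiples of $F$ have codimension $3m$ by (\ref{codim}). So some form $G$ of degree $m$ vanishes on $S$ and is not a multiple of $F$.

\medbreak

\noindent\textbf{Step 3. They have no common component.}
Write $F=EF'$ and $G=EG'$ with $F'$ and $G'$ coprime, and suppose that $E$ is not constant. Since $F$ does not divide $G$, the degree of $E$ is $1$ or $2$. Put $m':=m-\deg E\geq 1$ and
$$
S':=\{P\in S\ |\ E(P)\neq 0\}.
$$
This set is nonempty, because $S$ lies on no line or conic. Applying (\ref{rel}) to the multiples of $E$, we get
$$
\sum_{P\in S'}\lambda_PE(P)f(P)=0\qquad\textrm{for all } f\in\Ff_{m',2}.
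$$
The coefficients $\lambda_PE(P)$ are nonzero, so $S'$ is $m'$--linked. Both $F'$ and $G'$ vanish on $S'$, with $\deg F'\leq 2$ and $\deg G'=m'$. Hence $|S'|\leq 2m'$ by B\'ezout's inequality, and by Lemma \ref{lower} some line contains $m'+2$ points of $S'$. Since $m'+2$ exceeds the degrees of $F'$ and $G'$, the equation of this line divides both of them, a contradiction.

Thus $F$ and $G$ are coprime. They have at most $3m$ common zeros, which must be the points of $S$.
\end{proof}

This completes the proof of Theorem \ref{geomain}, and hence of Theorem \ref{main}.

\begin{rem}
The passage from $S$ to $S'$ is the classical residuation argument. It is applied repeatedly in \cite{Cou}, where it is Lemma 5.1, and is needed only once here. Steps 2 and 3 prove directly a case of a known criterion: a plane set with the Cayley--Bacharach property and the Hilbert function of a complete intersection is a complete intersection (see \cite{Dav}, and \cite{CGM} for a related argument).
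\end{rem}

\section*{Conclusion}
Up to $3m$ points, the Hilbert function of a minimally $m$--linked set is determined by two elementary inequalities, and it determines in turn the type of the set. Larger sets need not be coplanar, as $3m+2$ points of a twisted cubic show. It would be interesting to know how much of the classification of larger sets in \cite{Bal} can be obtained by the same count, with the full theorem of Macaulay in place of Lemma \ref{growth}.

\end{document}
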